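\documentclass{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear,square]{natbib}
\usepackage[hidelinks]{hyperref}
\usepackage[capitalise,nameinlink,noabbrev]{cleveref}
\usepackage[sc]{mathpazo}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\tr}{\mathsf{T}}
\newcommand{\clip}[3]{\left[#1\right]_{#2}^{#3}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\title{PPAD-membership via Convex Optimization:\\ A Short Proof for the Linear-OPT-gate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{linear-OPT-gate} of Filos-Ratsikas, Hansen, H{\o}gh and Hollender lets a piecewise-linear circuit solve convex programs at its fixed points. It is a general tool for placing problems with exact rational solutions in PPAD. We give a short, self-contained proof of their main theorem, that these gates can be eliminated in polynomial time. The feasibility and the optimality of the output of a gate both follow from one identity between non-negative terms, together with Cramer's rule. The analysis needs no nearest-point arguments, Farkas' lemma, duality or error bounds. We also supply a step that the original proof leaves out, namely that the resulting circuit can be made to map its domain into itself.
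\end{abstract}

\section{Introduction}

Many total search problems in game theory and economics owe their totality to a fixed point theorem, applied to a map in which every agent solves an optimization problem. When such a problem has exact rational solutions, one would like to place it in the class PPAD of \citet{Pap94}. By a theorem of \citet{EY10}, it is enough to express the map as a \emph{piecewise-linear (PL) arithmetic circuit}. The obstacle is that such circuits have no instruction for optimizing.

\citet{FHHH} removed this obstacle with the \emph{linear-OPT-gate}, which returns a minimizer of a convex function $f(\,\cdot\,;c)$ over a polytope $\{x\in[-R,R]^n : Ax\le b\}$. The matrix $A$ is fixed, while $b$, $c$ and $R$ are computed by the surrounding circuit. Their main theorem says that a circuit with such gates can be compiled into an ordinary PL circuit whose fixed points yield fixed points of the original one. They apply it to games, markets, auctions and fair division. Further applications concern envy-free lotteries \citep{CHR23}, fair allocation under constraints \citep{BCS26} and proper equilibria of extensive-form games \citep{ZAFBS26}. These works use the theorem as a black box, and we know of no proof other than the original one. In this paper we give a simpler proof of the full theorem.

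\subsection{Our Proof vs the Previous Approach}

Both proofs simulate a gate by a clipped primal-dual step. The circuit keeps a candidate solution $x$ and multipliers $\mu\in[0,M]^m$. It moves $x$ against $v+A^\tr\mu$, where $v$ is a subgradient, and it moves $\mu$ along $Ax-b$. The cap $M$ is needed to keep the domain compact, but it creates a danger: a multiplier may rest at $M$ while its constraint is still violated. The task is to exclude this with a single $M$ of polynomial bit-length that works for all real right-hand sides $b$.

\paragraph{The previous proof.} \citet[Section~3.3]{FHHH} argue with distances. They project an infeasible $x$ onto the polyhedron given by its violated and tight constraints, and show that the result is also the projection onto a second polyhedron. Farkas' lemma then makes the normalized displacement feasible for one of exponentially many non-convex programs over the unit sphere. Their Lemma~3.3 converts these into linear programs, whose values are shown to be positive and are then bounded from below by a bit-length estimate. Optimality is proved separately, from the KKT conditions of an enlarged system. Further arguments turn $R$ from a constant into an input, and bound the values in the circuit through cited evaluation and Lipschitz estimates.

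\paragraph{Our proof.} We argue with signs. Let $z$ be \emph{any} feasible point and let $d=z-x$. At a fixed point, $v^\tr d$ is a sum of non-negative terms, one for each variable and one for each constraint. If $x$ is feasible, this already proves optimality. If $x$ violates the constraint $a_i^\tr x\le b_i$, then one of the terms is $M\,|a_i^\tr d|>0$. Now, the terms are non-negative only because $d$ satisfies some sign conditions, and \emph{these do not involve $b$}. By Cramer's rule we may therefore exchange $d$ for a vector of bounded norm that meets the same conditions and has $|a_i^\tr d|\ge1$. For large $M$, a single term then exceeds the whole sum.

Of the ingredients of the previous analysis, only the bit-length estimate remains, and we prove it in a few lines. We also clip $x$ by the input $R$ before using it. This handles variable $R$ directly, and it bounds the values in all the gates at once.

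\paragraph{Related work.} Apart from this clipping and a rescaling (their step size $\varepsilon$ corresponds to $1/M$), the gadget is that of \citet{FHHH}, who built on their OPT-gate for FIXP \citep{FIXP}. Our contribution is the analysis. Primal-dual steps go back to \citet{AHU58}, and capping the multipliers amounts to an exact penalty \citep{Zan67}. The previous analysis in effect proves an error bound in the style of \citet{Hof52}, which we neither use nor reprove. Exchanging a difference of two points for short vectors with the same sign pattern is a device familiar from the proximity theorems of \citet{CGST86}. The additional step in \cref{sec:domain} uses the approximate squaring circuit of \citet{Yar17}, whose error is known to be small also in the Lipschitz norm \citep{GKP20}.

\subsection{Organization of the Paper}

\Cref{sec:prelim} contains the definitions and the consequence of Cramer's rule that we need. In \cref{sec:gate} we state and prove the theorem. \Cref{sec:construction,sec:constants,sec:analysis} replace the whole of the original proof, and \cref{sec:domain} adds the step that keeps the circuit inside its domain. We conclude in \cref{sec:conclusion}.

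\section{Preliminaries}\label{sec:prelim}

\subsection{PL circuits and the class PPAD}

\begin{definition}[PL Arithmetic Circuit]
A \emph{PL arithmetic circuit} is an acyclic circuit built from rational constants and the \emph{standard gates}: the binary operations $+,-,\max,\min$, and multiplication $\times\zeta$ by a rational constant $\zeta$.
\end{definition}

\noindent All numbers are written in binary. A \emph{domain} is a nonempty polytope given by rational linear inequalities. Finding an exact fixed point of a PL arithmetic circuit that maps a domain into itself is in PPAD \citep{EY10}. This motivates the theorem but plays no part in its proof. The only result that we use without proof is that rational linear programs can be solved in polynomial time (see \citealp{Sch86}), and we use it only to preprocess the domain.

We write $\clip{t}{l}{u}=\max\{l,\min\{u,t\}\}$ for \emph{clipping}, applied to vectors coordinatewise. If $l\le u$ and $t=\clip{t+\delta}{l}{u}$, then clearly
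\begin{equation}\label{eq:clip}
\delta>0\implies t=u \qquad\text{and}\qquad \delta<0\implies t=l.
\end{equation}

\subsection{Small solutions of linear inequalities}

The following fact is standard. We include the proof to keep the paper self-contained.

\begin{lemma}\label{lem:small}
Let $Cd\le h$ be a system in $n$ variables, where $C$ and $h$ have integer entries of absolute value at most $U$, and $U\ge1$. If it has a real solution, then it has one with $\|d\|_\infty\le n!\,U^n$.
\end{lemma}

\begin{proof}
Take a solution $d^0$ whose set $I$ of tight inequalities is maximal. Every $d$ with $C_Id=h_I$ is then a solution, since otherwise the last solution on the segment from $d^0$ to $d$ would be tight on $I$ and on one more inequality. To solve $C_Id=h_I$, choose a nonsingular $r\times r$ submatrix of $C_I$ with $r=\operatorname{rank}C_I$, set the variables outside its columns to zero, and apply Cramer's rule. Each remaining variable is a quotient of two integer determinants, with numerator at most $r!\,U^r$ in absolute value.
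\end{proof}

\section{A Short Proof for the Linear-OPT-gate}\label{sec:gate}

We begin by restating Definition~3.1 and Theorem~3.1 of \citet{FHHH}.

\begin{definition}[Linear-OPT-gate]\label{def:gate}
A \emph{linear-OPT-gate} is specified by a rational $m\times n$ matrix $A$, with rows $a_i^\tr$, and a PL arithmetic circuit $G_{\partial f}:\RR^n\times\RR^k\times[0,1]^\ell\to\RR^n\times[0,1]^\ell$. Both count towards the size of any circuit that contains the gate. On inputs $b\in\RR^m$, $c\in\RR^k$ and $R\in\RR$, the gate addresses the following program.
\begin{center}\underline{Optimization Program $\mathcal{C}$}\end{center}
\[
\min\ f(x;c)\qquad\text{s.t.}\qquad x\in P:=\{z\in[-R,R]^n : Az\le b\}.
\]
Its \emph{valid outputs} are the optimal solutions of $\mathcal C$, provided that:
\begin{enumerate}
\item\label{c:nonempty} $P$ is nonempty, and
\item\label{c:subgradient} $f(\,\cdot\,;c)$ is convex on $P$, and $G_{\partial f}$ computes its subgradients there as a \emph{pseudo-circuit}. That is, if $x\in P$ and $G_{\partial f}(x,c,\beta)=(v,\beta)$, then $f(z;c)\ge f(x;c)+v^\tr(z-x)$ for all $z\in P$.
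\end{enumerate}
If either condition fails, every output is valid.
\end{definition}

\noindent A circuit $F$ with such gates is multi-valued. We let $F(y)$ be the set of outputs that it can produce on input $y$ when every linear-OPT-gate returns a valid output. We write $F:D\to D$ if $F(y)\subseteq D$ for all $y\in D$.

\begin{theorem}[\citealp{FHHH}]\label{thm:main}
Let $D$ be a domain and let $F:D\to D$ be a PL arithmetic circuit with linear-OPT-gates. One can construct in polynomial time a PL arithmetic circuit $G:D\times[0,1]^t\to D\times[0,1]^t$, with standard gates only, such that for all $y\in D$ and $\alpha\in[0,1]^t$,
\[
G(y,\alpha)=(y,\alpha)\implies y\in F(y).
\]
\end{theorem}

\noindent In particular $F$ has a fixed point, and finding one is in PPAD. The rest of this section proves \cref{thm:main}.

\subsection{Construction of the circuit}\label{sec:construction}

We may assume that the matrix $A$ of every gate is integral: multiply it by a positive common denominator $\lambda$ of its entries, and insert $\times\lambda$ gates on the wires that carry $b$.

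We give each linear-OPT-gate its own \emph{auxiliary variables} $\xi\in[-B,B]^n$, $\mu\in[0,M]^m$ and $\beta\in[0,1]^\ell$, where $B$ and $M$ are constants chosen below. We then replace the gate by the following \emph{gadget}:
\begin{align*}
x&:=\clip{\xi}{-R}{R}, & (v,\bar\beta)&:=G_{\partial f}(x,c,\beta), & w&:=v+A^\tr\mu,\\
\bar\xi&:=\clip{x-w}{-R}{R}, & \bar\mu&:=\clip{\mu+Ax-b}{0}{M}.
\end{align*}
The vector $x$ takes the place of the output of the gate. The auxiliary variables become new inputs of the circuit, and their \emph{updates} $\bar\xi,\bar\mu,\bar\beta$ become new outputs. Only standard gates are used.

\subsection{Construction of \texorpdfstring{$B$ and $M$}{B and M}}\label{sec:constants}

Let $N$ be the total number of standard gates in $F$ and in all its circuits $G_{\partial f}$. Let $Z\ge2$ be an integer that bounds, in absolute value, all their constants (including the factors $\zeta$) and all coordinates of points of $D$. Linear programming gives such a $Z$ in polynomial time. For each gate, let $U$ be the least positive integer that bounds the entries of $A$ in absolute value. We set
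\[
B:=Z^{N+1}\qquad\text{and}\qquad M:=nB\cdot n!\,U^n+1 .
\]
These numbers have polynomial bit-length, so the construction takes polynomial time.

\begin{lemma}\label{lem:bound}
If $y\in D$ and all auxiliary variables lie in their ranges, then $|R|\le B$ and $\|v\|_\infty\le B$ in every gadget. In particular, each update lies in the range of its variable.
\end{lemma}

\begin{proof}
Follow the wires of $F$ and of the circuits $G_{\partial f}$ in order of evaluation, and track the largest absolute value seen so far. On $y$, the variables $\beta$ and the constants, it is at most $Z$. Each of the $N$ standard gates multiplies it by at most $Z$. Every other such wire is a coordinate of some $x=\clip{\xi}{-R}{R}$. This does not increase it, because $R$ is an earlier wire and $\|x\|_\infty\le|R|$, even when $R<0$. For the last assertion, note that also $\|\bar\xi\|_\infty\le|R|$.
\end{proof}

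\subsection{Analysis: Feasibility and optimality}\label{sec:analysis}

\begin{proposition}\label{prop:gate}
If a gadget satisfies $(\bar\xi,\bar\mu,\bar\beta)=(\xi,\mu,\beta)$ and $\|v\|_\infty\le B$, then $x$ is a valid output of its gate.
\end{proposition}

\begin{proof}
We may assume Conditions~\ref{c:nonempty} and~\ref{c:subgradient} of \cref{def:gate}. Then $R\ge0$ and $\xi=\bar\xi\in[-R,R]^n$, so $x=\xi$. Hence
\[
x=\clip{x-w}{-R}{R}\qquad\text{and}\qquad\mu=\clip{\mu+Ax-b}{0}{M}.
\]
Consider the following system of sign conditions on a vector $d\in\RR^n$:
\begin{equation}\label{eq:signs}
d_j\ge0\ \text{ if } w_j>0,\qquad d_j\le0\ \text{ if } w_j<0,\qquad a_i^\tr d\le0\ \text{ if }\mu_i>0 .
\end{equation}
For every $z\in P$, the vector $z-x$ solves \eqref{eq:signs}. Indeed, by \eqref{eq:clip} the three cases give, respectively, $x_j=-R\le z_j$, $x_j=R\ge z_j$, and $a_i^\tr x\ge b_i\ge a_i^\tr z$. Moreover, since $v=w-A^\tr\mu$, every solution $d$ of \eqref{eq:signs} satisfies
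\begin{equation}\label{eq:key}
v^\tr d=\sum_{j=1}^n w_jd_j+\sum_{i=1}^m\mu_i\,(-a_i^\tr d),\qquad\text{with every summand non-negative.}
\end{equation}

\emph{Feasibility.} Suppose that $a_i^\tr x>b_i$ for some $i$. Then $\mu_i=M$ by \eqref{eq:clip}. Take any $z\in P$. Since $a_i^\tr(z-x)<0$, a positive multiple of $z-x$ solves the system consisting of \eqref{eq:signs} and $a_i^\tr d\le-1$. All entries of this system are integers of absolute value at most $U$, so by \cref{lem:small} it has a solution with $\|d\|_\infty\le n!\,U^n$. For this $d$, \eqref{eq:key} gives
\[
M\;\le\;\mu_i\,(-a_i^\tr d)\;\le\;v^\tr d\;\le\;nB\cdot n!\,U^n\;=\;M-1,
\]
a contradiction. Hence $x\in P$.

\emph{Optimality.} As $x\in P$ and $\bar\beta=\beta$, Condition~\ref{c:subgradient} applies to $v$. For every $z\in P$, \eqref{eq:key} with $d=z-x$ now gives $f(z;c)-f(x;c)\ge v^\tr(z-x)\ge0$.
\end{proof}

\noindent Rescale every auxiliary variable and its update affinely to $[0,1]$, and collect them in vectors $\alpha$ and $\bar\alpha$. By \cref{lem:bound} we obtain a PL arithmetic circuit $G_0:(y,\alpha)\mapsto(\bar y,\bar\alpha)$ on $D\times[0,1]^t$ with $\bar\alpha\in[0,1]^t$, where $\bar y$ is read from the output wires of $F$. If $\bar\alpha=\alpha$, then \cref{lem:bound,prop:gate} show that all gadgets return valid outputs simultaneously. Thus
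\begin{equation}\label{eq:simulation}
\bar\alpha=\alpha\implies\bar y\in F(y).
\end{equation}
In particular, every fixed point $(y,\alpha)$ of $G_0$ has $y\in F(y)$.

\subsection{Staying inside the domain}\label{sec:domain}

The proof of \citet{FHHH} ends once the gates have been replaced. However, the theorem also asks for $\bar y\in D$ when $\bar\alpha\ne\alpha$, and this can fail. For example, let $D=\{y\in\RR^2_{\ge0}:y_1+y_2=1\}$, and let $F$ be one gate that minimizes the zero function over $D$. When the auxiliary variables encode $x=0$ and $\mu=0$, both their gadget and ours return $0\notin D$.

The remedy is to apply a \emph{retraction} onto $D$, that is, a map into $D$ that fixes every point of $D$. If $D$ is a box, clipping is such a map. The next lemma handles all domains, and is independent of the gate.

\begin{lemma}\label{lem:retraction}
Given a domain $D\subseteq\RR^p$, one can construct in polynomial time a PL arithmetic circuit $\rho:\RR^p\to D$ with $\rho(y)=y$ for all $y\in D$.
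\end{lemma}

\begin{proof}
Assume that $D$ is not a single point. Maximize the slack of each inequality over $D$. The inequalities with maximum slack zero determine the affine hull of $D$, and the average of the maximizers satisfies the others strictly. Project affinely onto the hull, take this average as the origin, rescale, and clip. This reduces the lemma to the case where $D=\{y: g_i^\tr y\le1\text{ for all }i\}\subseteq[-1,1]^p$ and the input $y$ lies in $[-1,1]^p$. Let
\[
\gamma:=\max_i g_i^\tr y\qquad\text{and}\qquad s:=\clip{2(\gamma-1)}{0}{1}.
\]
We will output an approximation of $y-sy$.

The map $T(\tau)=2|\tau|-1$ sends $[-1,1]$ to itself, is $2$-Lipschitz, and satisfies $\tau^2=|\tau|-\frac14+\frac14T(\tau)^2$. Iterating this identity $K$ times gives
\[
\tau^2=q(\tau)+4^{-K}\bigl(T^{K}(\tau)\bigr)^2,\qquad\text{where } q(\tau):=\sum_{r=0}^{K-1}4^{-r}\left(|T^{r}(\tau)|-\tfrac14\right)
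\]
and $T^r$ is the $r$-th iterate of $T$. So $q$ is computed by $O(K)$ standard gates, and $\tau^2-q(\tau)$ is $2^{1-K}$-Lipschitz on $[-1,1]$. Since $sy_j=\bigl(\frac{y_j+s}{2}\bigr)^2-\bigl(\frac{y_j-s}{2}\bigr)^2$, the numbers
\[
\pi_j:=q\left(\tfrac{y_j+s}{2}\right)-q\left(\tfrac{y_j-s}{2}\right)\qquad\text{satisfy}\qquad|\pi_j-sy_j|\le2^{1-K}s .
\]
Take the least $K\ge1$ with $2^K\ge4\max_i\|g_i\|_1$, and let $\rho(y):=y-\pi$. If $y\in D$, then $s=0$, so $\pi=0$ and $\rho(y)=y$. Otherwise $s>0$, and for every $i$ we have $g_i^\tr\rho(y)\le(1-s)\gamma+s/2$. If $s=1$, this bound is $1/2$. If $s<1$, then $\gamma=1+s/2$ and the bound is $1-s^2/2$. In both cases $\rho(y)\in D$.
\end{proof}

\begin{proof}[Proof of \cref{thm:main}]
Let $G(y,\alpha):=(\rho(\bar y),\bar\alpha)$, where $(\bar y,\bar\alpha)=G_0(y,\alpha)$. This circuit is built in polynomial time and maps $D\times[0,1]^t$ into itself. At a fixed point, \eqref{eq:simulation} gives $\bar y\in F(y)\subseteq D$. Hence $y=\rho(\bar y)=\bar y\in F(y)$.
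\end{proof}

\begin{remark}
\Cref{lem:retraction} is needed only to keep the domain $D$ itself, as the theorem demands. For PPAD-membership, clipping suffices. Precede $F$ by a linear-OPT-gate that minimizes $\frac12\|x-y\|_2^2$ over $x\in D$, with gradient $x-y$. The resulting circuit maps a box containing $D$ into $D$, and it has the same fixed points as $F$.
\end{remark}

\section{Conclusion and Future Work}\label{sec:conclusion}

We have shown that the correctness of the linear-OPT-gate rests on the identity \eqref{eq:key} and one application of Cramer's rule. The proof gives an explicit cap $M$, and for this gadget an exponentially large cap cannot be avoided. To see this, maximize $x_n$ over $[-1,1]^n$ subject to $x_1\le0$ and $x_{j+1}\le Ux_j$ for $j<n$. The only optimum is $x=0$, and a fixed point there must have $w=0$, which forces $\mu_1=U^{n-1}$.

\citet{FHHH} ask for an analogous gate for problems with approximate solutions. Our argument uses exact fixed points through the sign conditions \eqref{eq:signs}. It would be interesting to know whether a robust version of these conditions leads to such a gate.

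\end{document}
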